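\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hH}{\widehat H}
\newcommand{\hQ}{\widehat Q}
\newcommand{\Pet}{\mathbf P}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}
\title{Modules of Abelian integrals and Riemann's bilinear relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a bivariate polynomial whose highest homogeneous part has no
multiple factors. We give a short proof that the Petrov module of $H$ is
free and isomorphic to the module of Abelian integrals, and that the period
matrix is a nondegenerate solution of a Picard--Fuchs system
$(t-A)\dot X=(B_0+tB_1)X$. Nondegeneracy comes from a residue computation
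on a single nonsingular level curve, which also evaluates the period
determinant.
\end{abstract}

Integrals of polynomial one-forms over cycles on the curves $\{H(x,y)=t\}$
are called Abelian integrals. Their zeros govern, in the first
approximation, the birth of limit cycles in perturbed Hamiltonian systems.
Most estimates for the number of zeros start from two facts: all Abelian
integrals are combinations of finitely many basic ones with coefficients in
$\C[t]$, and the basic ones satisfy a linear system of differential
equations.

For $H$ regular at infinity, the first fact and the identification of the
module of integrals with the Petrov module are due to Gavrilov
\cite{gavrilov}, who extended a theorem of Ilyashenko \cite{ilyashenko}.
The delicate point is that the period matrix $X(t)$ of the basic forms has
determinant $c\prod(t-t_j)$ with $c\ne0$, where the $t_j$ are the critical
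values. Novikov \cite{novikov} proved this by elementary means and deduced
a Picard--Fuchs system of minimal size. Yakovenko \cite{yakovenko} then
obtained generators of the Petrov module by a purely algebraic argument.
Later accounts are in \cite[\S5]{lectures} and \cite[\S26]{book}.

The proof in \cite{novikov} studies $\det X$ on the whole $t$-line. It uses
the Picard--Lefschetz formulas for single-valuedness, vanishing cycles to
find the zeros, and an expansion at $t=\infty$ to bound the degree. To get
$c\ne0$, it passes to the homogeneous case and invokes a theorem of
singularity theory, or else the cohomology of Stein manifolds. The
isomorphism of the modules requires, in addition, the Ilyashenko--Gavrilov
theorem on forms with zero periods. The value of $c$ was found by a
separate computation of Glutsyuk \cite{glutsyuk}.

We use none of these results. The observation is that the determinant of
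the \emph{derivative} $\dot X$ can be computed on one fixed nonsingular
curve. Riemann's bilinear relation expresses it through residues at the
points at infinity. The matrix of these residues is block triangular, and
its diagonal blocks involve only the highest terms of $H$ and of the forms.
So $\det\dot X$ is an explicit constant, and Lagrange interpolation shows
that it is not zero. The rest follows from division with remainder and the
Euler identity. Singular level curves never enter the argument, so
degenerate critical points need no special treatment. The only external
tools are B\'ezout's theorem, the genus formula, the Gelfand--Leray formula
and the residue theorem.

\subsection*{Acknowledgment of sources}
The induction in \S\ref{sec:module} is a condensed form of the one in
\cite{yakovenko}, where the idea is traced to Fran\c coise. The derivation
of the system by dividing $H\,d\omega_i$ by $dH$ is taken from
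\cite{redundant,novikov}. The model for \S\ref{sec:det} is the classical
proof of Legendre's relation for elliptic integrals. The link between the
intersection form and the residue pairing on the Jacobian ring is known in
much greater generality \cite{carlson,varchenko}, and Lemma~\ref{blocks},
which we prove directly, is essentially Macaulay's duality in two
variables. The contribution of this note is to use this link to compute
$\det\dot X$, and to base the whole proof on that computation.

\section{Genericity and preliminaries}\label{sec:prelim}

Let $\Lambda^p$ be the space of polynomial $p$-forms on $\C^2$. Each of
$x,y,dx,dy$ has degree one, $\deg0=-\infty$, and a hat denotes the highest
homogeneous part. Throughout, $H$ has degree $r=n+1\ge2$ and is
\emph{regular at infinity}: $\hH$ has no multiple factors. Put $\mu=n^2$
and $g=n(n-1)/2$. After a linear change of variables $\hH(0,1)\ne0$, so
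that $h(u)=\hH(1,u)$ has $r$ simple roots $u_1,\dots,u_r$.

For noncritical $t$, the projective closure of $C_t=\{H=t\}$ is a smooth
curve of degree $r$, hence of genus $g$. It meets the line at infinity
transversally, at the points $\infty_s$ where $y/x=u_s$. Thus
$H_1(C_t,\Z)$ has rank $2g+n=\mu$. One basis consists of canonical cycles
$\alpha_1,\dots,\alpha_g,\beta_1,\dots,\beta_g$ of the closure and small
loops around $\infty_1,\dots,\infty_n$.

Let $\delta_1(t),\dots,\delta_\mu(t)$ be any basis of $H_1(C_t,\Z)$
depending continuously on $t$. The \emph{module of Abelian integrals} is
the $\C[t]$-module of rows
\[
 I_\omega(t)=\Bigl(\oint_{\delta_1(t)}\omega,\dots,
 \oint_{\delta_\mu(t)}\omega\Bigr),\qquad\omega\in\Lambda^1.
\]
The \emph{Petrov module} is $\Pet=\Lambda^1/(\Lambda^0dH+d\Lambda^0)$, with
$t[\omega]=[H\omega]$. The map $[\omega]\mapsto I_\omega$ is a surjective
homomorphism from the second module to the first. If
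$d\omega=f\,dx\wedge dy$, the Gelfand--Leray formula \cite{avg} reads
\begin{equation}\label{GL}
 \frac d{dt}\oint_{\delta(t)}\omega=\oint_{\delta(t)}\frac{d\omega}{dH},
 \qquad
 \frac{d\omega}{dH}=-\frac{f\,dx}{H_y}=\frac{f\,dy}{H_x}\quad
 \text{on }C_t.
\end{equation}

We also need the quotients
\[
 Q=\Lambda^2/dH\wedge\Lambda^1\simeq\C[x,y]/\langle H_x,H_y\rangle,
 \qquad \hQ=\Lambda^2/d\hH\wedge\Lambda^1 .
\]
Since $\hH$ has no multiple factors, $\hH_x$ and $\hH_y$ are coprime. By
B\'ezout's theorem $\dim Q=\mu$. As $Q$ is the direct sum of the local
algebras of the critical points, multiplication by $H$ on $Q$ has
characteristic polynomial $\prod_{j=1}^\mu(t-t_j)$, where the $t_j$ are the
critical values counted with multiplicities. Coprimality also gives the
Poincar\'e series $w^2(1-w^n)^2/(1-w)^2$ of the graded space $\hQ$. So
$\hQ$ is concentrated in degrees $2,\dots,2n$, and
\begin{equation}\label{dims}
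 \dim\hQ_k=\dim\hQ_{2r-k}=k-1,\qquad 2\le k\le r .
\end{equation}
A homogeneous basis of $\hQ$ therefore has $g$ elements of degree $<r$,
$n$ of degree $r$ and $g$ of degree $>r$. Its degrees add up to $\mu r$.

From now on we fix $\omega_1,\dots,\omega_\mu\in\Lambda^1$, of degrees
$k_1\le\dots\le k_\mu$, satisfying the hypotheses of \cite{novikov}:
\begin{equation}\label{hyp}
 d\omega_1,\dots,d\omega_\mu\ \text{span}\ Q,\qquad
 k_1+\dots+k_\mu=\mu r .
\end{equation}
Their \emph{period matrix} $X(t)$ has rows $I_{\omega_i}(t)$. We begin with
a standard consequence of \eqref{hyp}.

\begin{Lem}\label{division}
The forms $d\widehat\omega_i$ are a basis of $\hQ$. Every
$\sigma\in\Lambda^2$ can be written as
\begin{equation}\label{div}
 \sigma=\sum_{k_i\le\deg\sigma}c_i\,d\omega_i+dH\wedge\eta,\qquad
 c_i\in\C,\quad\deg\eta\le\deg\sigma-r .
\end{equation}
\end{Lem}

\begin{proof}
Consider any forms $\sigma_1,\dots,\sigma_\mu$ giving a basis of $Q$ with
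the least possible sum of degrees. Suppose there is a nontrivial
homogeneous relation $\sum c_i\widehat\sigma_i=d\hH\wedge\eta$. Replacing
one of the $\sigma_i$ involved by $\sum c_i\sigma_i-dH\wedge\eta$ then
gives a basis with a smaller sum, which is impossible. So the
$\widehat\sigma_i$ are a basis of $\hQ$, and the least sum is $\mu r$.
Since $\deg d\omega_i\le k_i$, it follows from \eqref{hyp} that the
$d\omega_i$ form such a minimal basis and that $\deg d\omega_i=k_i$. This
proves the first claim.

Now write $\widehat\sigma=\sum c_i\,d\widehat\omega_i+d\hH\wedge\eta$, with
all terms homogeneous of the same degree. The form
$\sigma-\sum c_i\,d\omega_i-dH\wedge\eta$ has smaller degree than $\sigma$,
and \eqref{div} follows by induction.
\end{proof}

The same induction shows that monomial primitives of a monomial basis of
$\hQ$ satisfy \eqref{hyp}, so such collections exist for every $H$.

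\section{Constancy of the principal determinant}\label{sec:det}

\begin{Lem}\label{constant}
The determinant of $\dot X(t)$ is a nonzero constant.
\end{Lem}

The constant will be expressed through the following matrices, which are
square by \eqref{dims}. Write $d\widehat\omega_i=\phi_i\,dx\wedge dy$, put
$\ell_{is}=\phi_i(1,u_s)/h'(u_s)$, and let
\[
 R=(\ell_{is})_{k_i=r,\ 1\le s\le n},\qquad
 G_k=\Bigl(\sum_{s=1}^r\ell_{is}\ell_{js}\Bigr)_{k_i=k,\ k_j=2r-k}
 \quad(2\le k\le n).
\]

\begin{Lem}\label{blocks}
The matrices $R$ and $G_k$ are invertible.
\end{Lem}

\begin{proof}[Proof of Lemma~\ref{blocks}]
For $2\le k\le r$, the $k-1$ polynomials $\phi_i(1,u)$ with $k_i=k$ are
linearly independent, so they are a basis of the polynomials of degree
$\le k-2$. Take $k=r$. A nonzero polynomial of degree $\le n-1$ cannot
vanish at $u_1,\dots,u_n$, so $R$ is invertible.

A vector in the kernel of $G_k$ gives a linear combination $\psi$ of the
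$\phi_j$ with $k_j=2r-k$ such that
\[
 \sum_{s=1}^r u_s^m\,\frac{\psi(1,u_s)}{h'(u_s)^2}=0,\qquad 0\le m\le k-2 .
\]
Consider the interpolation polynomial
\[
 q(u)=h(u)\sum_{s=1}^r\frac{\psi(1,u_s)}{h'(u_s)^2\,(u-u_s)},
 \qquad q(u_s)h'(u_s)=\psi(1,u_s).
\]
By the preceding equalities the sum is $O(u^{-k})$ at infinity, so
$U=x^{r-k}q(y/x)$ is a polynomial. The polynomial $x\psi-U\hH_y$ is
homogeneous of degree $2r-k-1$ and vanishes at all the points $(1,u_s)$.
Hence it equals $rW\hH=W(x\hH_x+y\hH_y)$ for some polynomial $W$, that is,
\[
 x\,(\psi-W\hH_x)=(U+yW)\,\hH_y .
\]
Since $\hH_y(0,1)\ne0$, the factor $x$ divides $U+yW$. Thus
$\psi\in\langle\hH_x,\hH_y\rangle$, and by Lemma~\ref{division} the
combination is trivial.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{constant}]
Fix a noncritical $t$. By \eqref{GL}, $\dot X(t)$ is the matrix of periods
of the forms $\theta_i=d\omega_i/dH$, which are holomorphic on $C_t$. A
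change of integral basis affects only the sign of the determinant, so we
use the cycles $\alpha_l,\beta_l$ and the small loops of
\S\ref{sec:prelim}.

At $\infty_s$ the function $z=1/x$ is a local coordinate, and
$y=(u_s+O(z))/z$. Substituting this into \eqref{GL}, we get
\begin{equation}\label{local}
 \theta_i=\bigl(\ell_{is}+O(z)\bigr)\,z^{r-k_i}\,\frac{dz}z .
\end{equation}
So the $g$ forms with $k_i<r$ are holomorphic on the closure of $C_t$. The
$n$ forms with $k_i=r$ have at most simple poles, and $R$ is the matrix of
their residues at $\infty_1,\dots,\infty_n$. As $R$ is invertible, we may
subtract combinations of these $n$ forms from the $g$ forms with $k_i>r$ so
as to remove all their residues; the residue at $\infty_r$ vanishes because
residues add up to zero. This changes neither the determinant nor
\eqref{local}, and we keep the notation $\theta_i$. Now only the forms with
$k_i=r$ have nonzero periods over the small loops. Therefore
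\[
 \det\dot X(t)=\pm(2\pi\ii)^n\det R\,\det\Pi,
\]
where $\Pi$ is the $2g\times2g$ matrix of periods of the $\theta_i$ with
$k_i\ne r$ over the canonical cycles. (For $n=1$ it is empty, and
$\det\Pi=1$.)

For $k_i<r$ and $k_j\ne r$, Riemann's bilinear relation
\cite[Ch.~2, \S2]{GH} states that
\begin{equation}\label{riemann}
 \sum_{l=1}^g\Bigl(\oint_{\alpha_l}\!\theta_i\oint_{\beta_l}\!\theta_j
 -\oint_{\beta_l}\!\theta_i\oint_{\alpha_l}\!\theta_j\Bigr)
 =2\pi\ii\sum_{s=1}^r\res_{\infty_s}(F_i\theta_j),\qquad dF_i=\theta_i .
\end{equation}
This is the residue theorem for $F_i\theta_j$ on the polygon obtained by
cutting the closed curve along the canonical cycles. Since $\theta_j$ has
no residues, each term on the right may be computed with the local
primitive $F_i$ that vanishes at $\infty_s$. Then by \eqref{local}
\[
 F_i\theta_j=\Bigl(\frac{\ell_{is}\ell_{js}}{r-k_i}+O(z)\Bigr)\,
 z^{2r-k_i-k_j}\,\frac{dz}z .
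\]
The sum of residues is thus $0$ if $k_i+k_j<2r$, and it is
$\sum_s\ell_{is}\ell_{js}/(r-k_i)$ if $k_i+k_j=2r$. In matrix form,
\[
 \Pi\begin{pmatrix}0&1_g\\-1_g&0\end{pmatrix}\Pi^T
 =2\pi\ii\begin{pmatrix}0&M\\-M^T&*\end{pmatrix},
\]
where $M$ has rows indexed by $k_i<r$ and columns by $k_j>r$. With its
columns taken in reverse order, $M$ is block triangular, and its diagonal
blocks are the $G_k/(r-k)$, up to the order of columns. Taking
determinants gives $\det\Pi=\pm(2\pi\ii)^g\det M$, and so
\begin{equation}\label{value}
 \det\dot X(t)=\pm(2\pi\ii)^{n+g}\,\det R\,
 \prod_{k=2}^n\frac{\det G_k}{(r-k)^{k-1}} .
\end{equation}
The right hand side is nonzero by Lemma~\ref{blocks}. Only its sign could
depend on $t$, and the sign is constant by continuity.
\end{proof}

\section{Generators of the Petrov module}\label{sec:module}

Let $E=x\partial_x+y\partial_y$ be the Euler field and $\iota$ the
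contraction with $E$. Note that $\deg(EH-rH)<r$. Denote by $\Pet_{<k}$ the
image in $\Pet$ of the one-forms of degree $<k$. The Lie derivative
$\iota d+d\iota$ multiplies each homogeneous form by its degree. Hence
\begin{equation}\label{euler}
 [\iota\,d\omega]\equiv k[\omega]\pmod{\Pet_{<k}}
 \qquad\text{for }\omega\in\Lambda^1,\ \deg\omega\le k .
\end{equation}

\begin{Prop}[cf.~\cite{gavrilov,yakovenko}]\label{module}
For every $\omega\in\Lambda^1$ there are $p_i\in\C[t]$ such that
\begin{equation}\label{decomp}
 [\omega]=\sum_{i=1}^\mu p_i(t)[\omega_i],\qquad
 r\deg p_i+k_i\le\deg\omega .
\end{equation}
\end{Prop}

\begin{proof}
We use induction on $k=\deg\omega$; the only one-form of degree $<1$ is
zero. By \eqref{div},
\[
 d\Bigl(\omega-\sum_{k_i\le k}c_i\omega_i\Bigr)=dH\wedge\eta,
 \qquad\deg\eta\le k-r .
\]
Apply $\iota$ to both sides. Since
$\iota(dH\wedge\eta)=(EH)\eta-(\iota\eta)\,dH$, formula \eqref{euler} gives
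\[
 [\omega]\equiv\sum_{k_i\le k}c_i[\omega_i]+\frac rk\,t\,[\eta]
 \pmod{\Pet_{<k}} .
\]
The induction hypothesis, applied to $\eta$ and to the remainder of degree
$<k$, yields \eqref{decomp}.
\end{proof}

\section{Derivation of the Picard--Fuchs system and of the isomorphism}
\label{sec:system}

Contracting the zero $3$-form $dH\wedge d\omega_i$ with $E$, we get
$(EH)\,d\omega_i=dH\wedge\iota\,d\omega_i$. The form
$(H-\frac1rEH)\,d\omega_i$ has degree $<k_i+r$. Dividing it as in
\eqref{div}, we obtain constants $a_{ij}$ and forms $\xi_i$ of degree
$<k_i$ such that
\begin{equation}\label{Hdiv}
 H\,d\omega_i=\sum_{j=1}^\mu a_{ij}\,d\omega_j+dH\wedge\eta_i,\qquad
 \eta_i=\frac1r\,\iota\,d\omega_i+\xi_i .
\end{equation}
The matrix $A=(a_{ij})$ represents multiplication by $H$ on $Q$, so
$\det(t-A)=\prod(t-t_j)$. By \eqref{euler} and Proposition~\ref{module},
\begin{equation}\label{eta}
 [\eta_i]=\frac{k_i}r\,[\omega_i]+\sum_{j=1}^\mu N_{ij}(t)[\omega_j],
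 \qquad r\deg N_{ij}<k_i-k_j .
\end{equation}
The matrix $N(t)$ is thus strictly lower triangular. It has degree at most
one, because $k_i-k_j\le2n-2<2r$. Put $B_0+tB_1=\diag(k_i/r)+N(t)$.

On $C_t$, the identity \eqref{Hdiv} divided by $dH$ reads
$t\theta_i=\sum_ja_{ij}\theta_j+\eta_i$. Integrating it over the cycles
gives $(t-A)\dot X=(B_0+tB_1)X$. Taking determinants, we find
\begin{equation}\label{dets}
 \det\dot X\cdot\prod_{j=1}^\mu(t-t_j)
 =\det X(t)\cdot\prod_{i=1}^\mu\frac{k_i}r .
\end{equation}
By Lemma~\ref{constant}, $\det X$ is a nonzero constant multiple of
$\prod(t-t_j)$.

Finally, any representation $[\omega]=\sum p_i(t)[\omega_i]$ gives
$I_\omega=(p_1,\dots,p_\mu)X$. As $X(t)$ is invertible for noncritical $t$,
the $p_i$ are determined by $I_\omega$. In particular they are unique, and
$I_\omega\equiv0$ implies $[\omega]=0$. We have proved the following
theorem.

\begin{Thm}[Gavrilov \cite{gavrilov}, Novikov \cite{novikov}]\label{main}
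Let $H$ be regular at infinity and let $\omega_1,\dots,\omega_\mu$ satisfy
\eqref{hyp}. Then:
\begin{enumerate}
\item The map $[\omega]\mapsto I_\omega$ is an isomorphism of the Petrov
module onto the module of Abelian integrals. Both are free over $\C[t]$,
with bases $[\omega_i]$ and $I_{\omega_i}$, and the coordinates $p_i$ of a
form $\omega$ satisfy $(n+1)\deg p_i+\deg\omega_i\le\deg\omega$.
\item $\det X(t)=c\,(t-t_1)\cdots(t-t_\mu)$ with $c\ne0$.
\item $X(t)$ is a fundamental matrix of solutions of the system
\[
 (t-A)\dot X=(B_0+tB_1)X,\qquad A,B_0,B_1\in\Mat_{\mu\times\mu}(\C).
\]
\end{enumerate}
\end{Thm}

The properties of the coefficients found in \cite{novikov} can be read off
from the same formulas.

\begin{Prop}
If $p$ is a critical point of $H$, then the column with entries
$\frac{d\omega_i}{dx\wedge dy}(p)$ is an eigenvector of $A$ with eigenvalue
$H(p)$. If the $t_j$ are distinct, $A$ is diagonalizable. The matrix $B_0$
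is lower triangular with diagonal entries $k_i/r$, the matrix $B_1$ is
strictly lower triangular, and $B_1^2=0$. In particular, $B_0+tB_1$ is
invertible for every $t$.
\end{Prop}

\begin{proof}
For the first claim, evaluate \eqref{Hdiv} at $p$. The column is nonzero
because $dx\wedge dy$ is a combination of the $d\omega_i$ in $Q$. By
\eqref{eta}, $(B_1)_{ij}\ne0$ requires $k_i-k_j>r$. All differences of
degrees are less than $2r$, so $B_1^2=0$. The other claims follow from the
formulas for $\det(t-A)$ and $B_0+tB_1$ above.
\end{proof}

\section{The constant can be computed}

Formulas \eqref{value} and \eqref{dets} give the constant of
Theorem~\ref{main}:
\begin{equation}\label{c}
 c=\pm(2\pi\ii)^{n(n+1)/2}\,\det R\,
 \prod_{k=2}^n\frac{\det G_k}{(r-k)^{k-1}}\,\prod_{i=1}^\mu\frac r{k_i}.
\end{equation}
The sign depends on the orientation of the basis of cycles. In
\cite{glutsyuk} the constant is obtained, for a particular set of monomial
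forms, by varying $\hH$ and evaluating Beta integrals on the Fermat curve.

\medskip
\noindent{\bf Example.}
Let $\hH=x^3+y^3$, with arbitrary lower terms in $H$. Take the forms
$y\,dx$, $xy\,dx$, $y^2dx$, $xy^2dx$, of degrees $2,3,3,4$. The $\phi_i$
are $-1,-x,-2y,-2xy$, and $h=1+u^3$. With $u_{1,2}=e^{\mp\pi\ii/3}$ and
$u_3=-1$,
\[
 \det R=\frac{2(u_2-u_1)}{9u_1^2u_2^2}=\frac{2\sqrt3\,\ii}9,\qquad
 G_2=\sum_{s=1}^3\frac2{9u_s^3}=-\frac23,\qquad
 \prod_{i=1}^4\frac3{k_i}=\frac98 .
\]
So \eqref{c} gives $c=\pm4\pi^3/\sqrt3$, in agreement with formulas
(17)--(19) of \cite{glutsyuk} for $n=2$.

\end{document}
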